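\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{titlesec}
\titleformat{\section}{\large\bfseries\centering}{\thesection}{1em}{}
\titleformat{\subsection}[runin]{\bfseries}{\thesubsection}{1em}{}
\newtheorem{defi}{Definition}[section]
\newtheorem{teo}[defi]{Theorem}
\newtheorem{pro}[defi]{Proposition}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{obs}[defi]{Observation}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\Ekt}{\mathbb{E}(\kappa,\tau)}
\newcommand{\nil}{\mathrm{Nil}_3}
\newcommand{\SL}{\widetilde{SL_2}(\R)}
\newcommand{\br}[1]{\Big[\!\!\Big[#1\Big]\!\!\Big]}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}

\begin{document}

\begin{center}
{\Large\bf The optimal Delaunay theorem for surfaces of prescribed\\[1mm] mean curvature in $\nil$ and $\SL$}
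\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider surfaces in $\Ekt$, $\kappa\le0$, whose mean curvature is a $C^1$ function $\h$ of the angle function. We prove that the rotational ones follow the pattern of Delaunay's surfaces if and only if $\h$ is even and $4\h(y)^2+\kappa(1-y^2)+4\tau^2y^2>0$ on $[-1,1]$. We also prove that a positive even $\h$ admits no rotational torus if $y^p\h(y)$ is non-decreasing on $[0,1]$, where $p$ is the golden ratio. In the Heisenberg space this exponent is the best possible.
\end{abstract}

\section{Introduction}

By a theorem of Delaunay, a complete rotational surface of non-zero constant mean curvature $H$ in $\R^3$ is a cylinder, a sphere, an unduloid or a nodoid. The same list appears in the homogeneous spaces $\Ekt$ with $\kappa\le0$ whenever $4H^2+\kappa>0$; see \cite{HsHs,PeRi,Tom,Gor,Tor}. This paper determines how far the list persists in the following larger class.

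\begin{defi}
Let $\h\in C^1([-1,1])$. An oriented surface immersed in $\Ekt$ is an \emph{$\h$-surface} if its mean curvature is $H=\h(\nu)$. Here the \emph{angle function} $\nu$ is the inner product of the unit normal with the unit vertical Killing field.
\end{defi}

Bueno, G\'alvez and Mira \cite{BGM} obtained Delaunay's list in $\R^3$ for positive even $\h$, and Bueno \cite{Bue2} treated the product spaces. The closest result to ours is due to Bueno \cite{Bue1}. He proved that the list holds in $\nil$ and $\SL$ if
\begin{equation}\label{old}
\h(y)=\h(-y)>0\quad\text{and}\quad 4\h(y)^2+\kappa(1-y^2)>0\qquad\text{for all }y\in[-1,1].
\end{equation}
The list is known to fail for particular non-even functions, see \cite{BGM}, and \cite{Bue3} for $\h(y)=y+\lambda$ in $\nil$. These examples leave open whether it can hold for some other non-even function.

Our main result gives the exact condition. Put
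\begin{equation}\label{Q}
Q(y)=4\h(y)^2+\kappa(1-y^2)+4\tau^2y^2 .
\end{equation}
We call a rotational surface \emph{periodic} if it misses its axis and both the distance to the axis and the direction of the profile curve are periodic functions of arc length. Such a surface is either invariant under a non-trivial vertical translation or closes up to a torus.

\begin{teo}\label{main}
Let $\kappa\le0$, $\tau\ge0$ and $\h\in C^1([-1,1])$. The following are equivalent.
\begin{itemize}
\item[(a)] $\h$ is even and $Q>0$ on $[-1,1]$.
\item[(b)] Every complete rotational $\h$-surface in $\Ekt$ is a sphere or is periodic.
\end{itemize}
In that case the complete rotational $\h$-surfaces with a given axis are, up to vertical translations:
\begin{itemize}
\item[1.] The vertical cylinder of radius $x_0=2\big(2|\h(0)|+\sqrt{4\h(0)^2+\kappa}\,\big)^{-1}$ in the model \eqref{metric}.
\item[2.] A sphere with strictly monotone angle function.
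\item[3.] A one-parameter family of unduloids, one for each neck radius smaller than the radius of the cylinder.
\item[4.] A one-parameter family of nodoids, one for each neck radius.
\end{itemize}
If $\h$ does not change sign, the sphere and the unduloids are properly embedded.
\end{teo}

Unduloids and nodoids are periodic. Over one period the tangent of the profile curve has total turning $0$ for the former and $2\pi$ for the latter.

Condition (a) is much weaker than \eqref{old}. In $\nil$ the inequality $Q>0$ only says that $\h(0)\ne0$. In $\SL$ it places no restriction on $\h(y)$ for $y^2>-\kappa/(4\tau^2-\kappa)$. So $\h$ may change sign in both spaces, and then we make no assertion about embeddedness. The necessity of evenness is the deeper half of the theorem, since the odd part of $\h$ may oscillate and vanish to infinite order. To our knowledge it is new also for $\tau=0$, that is, in $\R^3$ and $\mathbb{H}^2\times\R$. When $\h$ is a smooth function of $y^2$ and a rotational sphere exists, the monotonicity in Item 2 and the uniqueness of this sphere among all immersed $\h$-spheres are due to G\'alvez and Mira \cite{GaMi}.

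For $\tau>0$ a nodoid may close up. Under \eqref{old}, Bueno \cite{Bue1} excluded this when $\h$ is non-decreasing on $[0,1]$. He also gave functions with a plateau around $y=0$ for which embedded tori exist. Our second result measures how fast $\h$ must decrease in order to produce a torus. Let $\phi=(1+\sqrt5)/2$. For $\tau>0$ let $p_*$ be the positive root of
\begin{equation}\label{pstar}
\frac{p^2}{p+1}=\Big(\sqrt{1+\beta}+\sqrt{\beta/2}\,\Big)^2,\qquad \beta=\frac{-\kappa}{4\tau^2}.
\end{equation}
Thus $p_*=\phi$ in $\nil$, and $p_*>\phi$ in $\SL$.

\begin{teo}\label{tori}
Let $\kappa\le0$ and $\tau>0$.
\begin{itemize}
\item[1.] If $\h\in C^1([-1,1])$ is positive and even, and $y^{\phi}\,\h(y)$ is non-decreasing on $[0,1]$, then there is no rotational $\h$-torus in $\Ekt$.
\item[2.] Let $p>p_*$. For all small $\epsilon>0$, and all $c$ large enough depending on $\epsilon$, the function $\h(y)=c\,(y^2+\epsilon^2)^{-p/2}$ admits an embedded rotational $\h$-torus.
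\end{itemize}
\end{teo}

The functions in Item 2 are real analytic, and $y^p\h(y)$ is increasing. Hence the golden ratio is the exact critical exponent in $\nil$. In $\SL$ we only locate the critical exponent in $[\phi,p_*]$, an interval that shrinks to $\phi$ as $\kappa/\tau^2\to0$. We have not determined its value there.

The paper is organized as follows. Section \ref{s2} fixes the model and the conventions. Section \ref{s3} studies the phase plane, in the spirit of \cite{BGM,Bue1}. Theorem \ref{main} is proved in Section \ref{s4}, where evenness is reduced to a perturbed Abel integral equation. Theorem \ref{tori} is proved in Section \ref{s5}.

\section{Immersed $\h$-surfaces in the $\Ekt$ spaces}\label{s2}

\subsection{The coordinate model.} Throughout, $\kappa\le0$ and $\tau\ge0$. The space $\Ekt$ is the set of $(x_1,x_2,z)\in\R^3$ with $1+\kappa x^2/4>0$, where $x=\sqrt{x_1^2+x_2^2}$, with the metric
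\begin{equation}\label{metric}
\frac{dx_1^2+dx_2^2}{(1+\kappa x^2/4)^2}+\Big(dz+\tau\,\frac{x_2\,dx_1-x_1\,dx_2}{1+\kappa x^2/4}\Big)^2 ;
\end{equation}
see \cite{Dan}. For $\tau>0$ it is $\nil$ if $\kappa=0$ and $\SL$ if $\kappa<0$. The vertical Killing field is $\partial_z$. Rotational surfaces are connected, and their axis is $\{x=0\}$.

Let $r$ be the distance to the axis. We regard $x$ as a function of $r$, so that $x'=1+\kappa x^2/4$ and $x\le r$. Set
\[
S=\frac{x}{1+\kappa x^2/4},\qquad a=\frac{S'}{S}=\frac{1-\kappa x^2/4}{x},\qquad w=\sqrt{1+\tau^2x^2}.
\]
Then $a'=-1/S^2$, and $a$ decreases from $\infty$ to $\sqrt{-\kappa}$ as $r$ runs over $(0,\infty)$.

\subsection{Change of orientation.} Reversing the unit normal replaces $\h(y)$ by $-\h(-y)$. This does not affect Theorem \ref{main}, so \emph{we assume from now on that $\h(0)\ge0$}.

\section{Rotational $\h$-surfaces}\label{s3}

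\subsection{Basic formulas.} The orbit space of the rotations has the metric $dr^2+dz^2/w^2$. Parametrize a profile curve by its arc length $t$. With the direction of travel matched to the orientation, it generates an $\h$-surface if and only if
\begin{equation}\label{sys}
\dot r=\cos\theta,\qquad \dot z=w\sin\theta,\qquad \dot\theta=2\h(\nu)-a\sin\theta,\qquad\text{where }\ \nu=\frac{\cos\theta}{w}.
\end{equation}
This is the system of \cite[Section 3.4]{Bue1} in a different parameter. Where $\cos\theta$ has a fixed sign $\varepsilon=\pm1$, the function $s=\sin\theta$ satisfies, as a function of $r$,
\begin{equation}\label{arc}
s'=2\h(\nu)-as,\qquad \nu=\varepsilon\,\frac{\sqrt{1-s^2}}{w},\qquad z'=\frac{s}{\nu}.
\end{equation}
The first equation is the divergence form $(Ss)'=2\h(\nu)S$ of the mean curvature equation for radial graphs. An \emph{arc of sign $\varepsilon$} is a maximal solution $s:(r_-,r_+)\to(-1,1)$ of this equation. We call it \emph{bounded} if $r_+<\infty$.

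\subsection{The phase plane.} We view \eqref{sys} as a system for $(r,\theta)\in(0,\infty)\times\R/2\pi\mathbb{Z}$. If $Q(0)>0$, define $r_0$ by $a(r_0)=2\h(0)$, that is, $x(r_0)=x_0$. Then $e_0=(r_0,\pi/2)$ is the only equilibrium, and it generates the cylinder. If $Q(0)\le0$ there is no equilibrium, and we put $r_0=\infty$.

At the points with $\cos\theta=0$ we have $\ddot r=a-2\h(0)\sin\theta$. Apart from $e_0$, these points are of two kinds.
\begin{itemize}
\item \emph{Necks}: the points $(r,-\pi/2)$, and the points $(r,\pi/2)$ with $r<r_0$. Here $\ddot r>0$.
\item \emph{Bulges}: the points $(r,\pi/2)$ with $r>r_0$. Here $\ddot r<0$.
\end{itemize}
At a neck or a bulge the orbit crosses $\{\cos\theta=0\}$ transversally and passes to an arc of the opposite sign. At an endpoint $r_\pm\in(0,\infty)$ of an arc, $s$ tends to $\pm1$, because $s'$ is bounded. So an arc starts at the axis, at a neck or at $e_0$. It ends at a bulge or at $e_0$, or else it is unbounded. Reaching $e_0$ takes infinite time.

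An arc with $r_-=0$ satisfies
\[
s=\frac2S\int_0^r\h(\nu)S\,dr .
\]
For each sign this equation has exactly one solution near $r=0$, by the contraction principle. We call the resulting arc the \emph{cap} of that sign. On it $s\to0$ and $s'\to\h(\varepsilon)$ as $r\to0$, so it generates a regular graph across the axis.

A solution of \eqref{sys} can stop in finite time only if $r\to0$. As $r$ has no local maximum below $r_0$, the solution then ends with a cap. Hence \emph{every maximal solution of \eqref{sys} generates a complete surface}.

Give the caps the \emph{label} $\rho=0$, and give an arc starting at a neck the label $\rho=r_-\,s(r_-)$. For each sign $\varepsilon$, every $\rho\in(-\infty,r_0)$ labels exactly one arc. Denote its endpoint $r_+$ by $B_\varepsilon(\rho)$.

\begin{pro}\label{phase}
\begin{itemize}
\item[1.] If the arc of sign $\varepsilon$ and label $\rho$ ends at a bulge, then $B_\varepsilon(\rho')<B_\varepsilon(\rho)$ for all $\rho'\in(\rho,r_0)$.
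\item[2.] Let $r_0<\infty$ and $\h'(0)=0$. Orbits through points close to $e_0$ make a full turn around $e_0$, in either time direction, in uniformly bounded time and while staying close to $e_0$. In particular no arc starts or ends at $e_0$.
\end{itemize}
\end{pro}

\begin{proof}
1. The graph of the first arc cuts off a bounded region from the strip $(0,\infty)\times(-1,1)$. The arc with label $\rho'$ starts on the boundary of that region. By uniqueness it cannot cross the first arc or end at the same bulge.

2. The linearization at $e_0$ has matrix $\left(\begin{smallmatrix}0&-1\\ S(r_0)^{-2}&0\end{smallmatrix}\right)$. Take linear coordinates in which it is a rotation. For the $C^1$ system \eqref{sys}, the derivative of the polar angle then tends to $1/S(r_0)$ at $e_0$, and the derivative of the logarithm of the polar radius tends to $0$.
\end{proof}

\subsection{The angle function along an arc.} Define
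\[
Y=\nu^2,\qquad \omega=\frac sx,\qquad D(y)=\tau^2y^2+\frac\kappa4(1-y^2),
\]
so that $Q=4(\h^2+D)$. Below, $\h,D,Q$ are evaluated at $\nu$. Put
\begin{equation}\label{n}
n=D+2\h\omega-\omega^2=\tfrac14Q-(\h-\omega)^2 .
\end{equation}
The relation $s^2+\nu^2w^2=1$ gives
\begin{equation}\label{rel}
x^2(\omega^2+\tau^2\nu^2)=1-\nu^2,\qquad \omega^2+D=\frac{1-\nu^2}{xS}.
\end{equation}
Differentiating $s/x$ and $(1-s^2)/w^2$ with \eqref{arc}, we obtain
\begin{equation}\label{first}
\omega'=\frac{2(\h-\omega)}{x},\qquad Y'=-\frac{2x}{w^2}\,n .
\end{equation}
Therefore $n'=\big(D'(\nu)+2\h'(\nu)\omega\big)\dfrac{Y'}{2\nu}+\dfrac{Q-4n}{x}$. Since $D'(\nu)/\nu$ is constant,
\begin{equation}\label{second}
Y''=-\frac{2Q}{w^2}+EY',\qquad |E|\le C\Big(1+\frac{|\h'(\nu)|}{|\nu|}\Big),
\end{equation}
where $C$ is uniform for $r$ in a compact subset of $(0,\infty)$.

\begin{pro}\label{angle}
\begin{itemize}
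\item[1.] If the cap of sign $\varepsilon$ is bounded, then $Q(\varepsilon y)>0$ for all $y\in[0,1]$.
\item[2.] If $Q>0$ on $[-1,1]$, then every arc is bounded.
\item[3.] If $Q>0$ on $[-1,1]$, then $Y$ has at most one critical point on each arc, and it is a non-degenerate maximum. On a cap, $Y'<0$.
\end{itemize}
\end{pro}

\begin{proof}
1. The function $Y$ is $C^1$ on $(0,r_+]$ and goes from $1$ to $0$. Let $y\in[0,1)$. At the first point where $Y=y^2$ we have $Y'\le0$, so $n\ge0$, and $Q\ge0$ by \eqref{n}. If $Q=0$ there, then $\omega=\h$ and $\omega^2+D=Q/4=0$, contrary to \eqref{rel}. Finally, $Q(\varepsilon)=4\h(\varepsilon)^2+4\tau^2$ vanishes only if $\tau=\h(\varepsilon)=0$. In that case the cap is $s\equiv0$, which is unbounded.

2. Suppose that $r_+=\infty$. By \eqref{rel}, $\omega^2+D\to0$. So $\h^2-\omega^2=Q/4-(\omega^2+D)$ has a positive lower bound for large $r$. As $|\omega|\le1/x$ stays bounded, $|\h-\omega|$ also has a positive lower bound. Now \eqref{first} and $x\le r$ force $|\omega|\to\infty$, a contradiction.

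3. The first claim follows from \eqref{second}. On a cap, $Y\le1$ and $Y\to1$ as $r\to0$. Thus $Y$ is not strictly increasing on any interval $(0,r_1)$, and it has no critical point.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s4}

\subsection{Sufficiency.}\label{suff} Assume (a). Then $r_0<\infty$ and $\h'(0)=0$. By Propositions \ref{phase} and \ref{angle}, every arc has a label and ends at a bulge. Since $\h$ is even, the two arcs with label $\rho$ are the same function $s(r)$. So every profile curve, other than that of the cylinder, runs outwards along the positive arc with some label $\rho$ and returns along its mirror image in a horizontal line. On each of the two pieces the height changes by
\begin{equation}\label{T}
T(\rho)=\int_{r_-}^{r_+}\frac{s}{|\nu|}\,dr .
\end{equation}

For $\rho=0$ we get a sphere, and $\nu$ decreases strictly from $1$ to $-1$ by Proposition \ref{angle}. For $\rho\ne0$ the orbit in the phase plane is closed, so the surface is periodic. It is a torus precisely when $T(\rho)=0$. If $0<\rho<r_0$, then $\theta$ returns to its initial value and we get the unduloids. If $\rho<0$, then $\theta$ increases by $2\pi$ and we get the nodoids. This proves (b) and the list.

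Now let $\h\ge0$, so that $Ss$ is non-decreasing along arcs. On an unduloid $s>0$, so $z$ is strictly increasing and unbounded, and the surface is properly embedded. On the caps $s\ge0$, and $s>0$ near $r_+$. So the two open caps are graphs on opposite sides of the height of the bulge, and the sphere is embedded.\qed

\medskip
The same argument classifies the rotational surfaces for all the remaining even functions.

\begin{obs}\label{sub}
Let $\h$ be even, and suppose that $Q$ is not positive on $[-1,1]$. Then the caps are entire graphs. Every other complete rotational $\h$-surface consists of two graphs over the exterior of a disk, glued along a neck, with the following exceptions when $Q(0)>0$: the cylinder, and unduloids whose labels fill an interval $(\rho_*,r_0)$ with $0\le\rho_*<r_0$.
\end{obs}

Indeed, the caps are unbounded by Proposition \ref{angle}. If $Q(0)\le0$, there are no bulges and no equilibrium, so all arcs are unbounded. If $Q(0)>0$, the labels of bounded arcs form an open set by transversality. By Proposition \ref{phase} this set is a non-empty interval ending at $r_0$, and it does not contain $0$.

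\subsection{Necessity: first consequences of periodicity.}\label{nec1} Assume (b). Each cap lies in a complete surface that meets the axis, hence in a sphere. So both caps are bounded, and $Q>0$ on $[-1,1]$ by Proposition \ref{angle}. In particular $\h(0)>0$, $r_0<\infty$, and all arcs are bounded.

No arc starts or ends at $e_0$, because the corresponding surface would be neither a sphere nor periodic. Thus every arc has a label and ends at a bulge, and $B_+$ and $B_-$ are strictly decreasing.

Along a profile curve, consecutive labels satisfy $B_+(\rho_i)=B_-(\rho_{i+1})$. So the sequence $(\rho_i)$ is either constant or strictly monotone. By (b) it is periodic, or else it begins and ends with $0$. Hence it is constant, and
\begin{equation}\label{BB}
B_+=B_- .
\end{equation}
It remains to show that \eqref{BB} forces $\h$ to be even.

\subsection{A perturbed Abel equation.} The following lemma rests on Abel's inversion formula and on the mean value inequality of M.~Riesz for fractional integrals (see \cite{HaRi}). We include the short proof of the latter.

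\begin{lem}\label{abel}
Let $\psi$ be continuous on $[Y_0,Z_1]$. Suppose that for every $Z\in(Y_0,Z_1]$ there is an absolutely continuous function $F$ on $[0,V]$, $V=\sqrt{Z-Y_0}$, such that
\[
F(0)=1,\qquad\int_0^V|F'|\,dv\le\frac12,\qquad \int_0^V\psi(Z-v^2)F(v)\,dv=0 .
\]
Then $\psi\equiv0$.
\end{lem}

\begin{proof}
Let $J(Z)=\int_{Y_0}^Z\psi(Y)(Z-Y)^{-1/2}dY$, which is continuous and vanishes at $Y_0$. For $t<X<Z$ put
\[
N(t)=\frac{\sqrt{Z-X}}{\pi(Z-t)\sqrt{X-t}} .
\]
Then $\int_{-\infty}^XN=1$, and $\int_Y^X(t-Y)^{-1/2}N(t)\,dt=(Z-Y)^{-1/2}$ for $Y<X$. Take $X=Z-v^2$. By Fubini's theorem,
\[
G(v):=2\int_v^V\psi(Z-t^2)\,dt=\int_{Y_0}^X\frac{\psi(Y)}{\sqrt{Z-Y}}\,dY=\int_{Y_0}^XJ(t)N(t)\,dt .
\]
Hence $|G|\le\max_{[Y_0,Z]}|J|$. Also $G(0)=J(Z)$ and $G(V)=0$. Integrating $\int_0^VG'F=0$ by parts gives
\[
|J(Z)|=\Big|\int_0^VGF'\,dv\Big|\le\frac12\max_{[Y_0,Z]}|J| .
\]
As $Z$ is arbitrary, $J\equiv0$. Then $\pi\int_{Y_0}^X\psi=\int_{Y_0}^XJ(t)(X-t)^{-1/2}dt=0$ for all $X$.
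\end{proof}

\subsection{Necessity of evenness.} We keep assuming (b). Put $\delta(y)=\h(y)-\h(-y)$, and let $y_0\in[0,1]$ be the largest number such that $\delta=0$ on $[0,y_0]$. Suppose that $y_0<1$. We will show that $\delta$ vanishes on a larger interval.

\medskip\noindent\textbf{Step 1. Arcs with a prescribed maximal angle.} For $m\in[0,1)$ let $\omega_m=\h(m)+\frac12\sqrt{Q(m)}$. This number is positive. That is clear if $D(m)>0$. If $D(m)\le0$, then $D\le0$ on $[0,m]$, so $Q>0$ prevents $\h$ from vanishing there, and $\h(m)>0$.

Define $x>0$ by $x^2(\omega_m^2+\tau^2m^2)=1-m^2$. Then
\[
(1-m^2)\Big(\frac1{x^2}+\frac\kappa4\Big)=\omega_m^2+D(m)=\omega_m\sqrt{Q(m)}>0 ,
\]
so $x=x(r_m)$ for some $r_m>0$. Let $P_m$ be the point of the phase plane with $r=r_m$, $\sin\theta=x\omega_m$ and $\cos\theta\ge0$. It depends continuously on $m$, and $P_0=e_0$. At $P_m$ we have $\nu=m$ and $n=0$.

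For $m>0$ let $s_1$ be the positive arc through $P_m$. By Proposition \ref{angle} it is not a cap, and its angle function $y_1$ increases from $0$ to $m$ at $r_m$ and then decreases to $0$. Let $s_2$ be the negative arc with the same label, and let $-y_2$ be its angle function. By \eqref{BB}, both arcs are defined on the same interval $(r_-,r_+)$, and $s_1-s_2$ vanishes at both ends.

\medskip\noindent\textbf{Step 2. An integral identity.} Let $L$ be the maximum of $|\h'(y)|$ for $|y|\le\max(\sup y_1,\sup y_2)$. Subtracting the equations \eqref{arc} of the two arcs,
\[
(s_1-s_2)'=2\delta(y_1)+(b-a)(s_1-s_2),\qquad b=2\,\frac{\h(-y_1)-\h(-y_2)}{s_1-s_2},
\]
with $b=0$ where $s_1=s_2$. From $w^2(y_1^2-y_2^2)=s_2^2-s_1^2$ we get $|b|\le4L/y_1$. This is integrable, because $dr/y_1=w\,dt$ and the arc has finite length. So $\mu(r)=\exp\int_{r_m}^r(a-b)$ is a bounded positive integrating factor. For $m>y_0$ we obtain
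\begin{equation}\label{ident}
\int_{I_m}\delta(y_1)\,\mu\,dr=0,\qquad I_m=\{r:\ y_1(r)>y_0\}.
\end{equation}

We claim that the intervals $I_m$ shrink to the point $r_{y_0}$ as $m\downarrow y_0$, and that
\begin{equation}\label{eta}
\eta_m:=\int_{I_m}\Big(1+\frac L{y_1}\Big)dr\longrightarrow0 .
\end{equation}
If $y_0>0$, the arcs converge near $r_{y_0}$ to the arc through $P_{y_0}$, whose angle function has the strict maximum $y_0$ at that point. So $I_m$ shrinks to that point, and \eqref{eta} follows from $y_1>y_0$ on $I_m$.

If $y_0=0$, then $\h'(0)=0$. Otherwise $\delta$ would have a fixed sign on $(0,m]$ for small $m$, against \eqref{ident}. By Proposition \ref{phase}, both arcs now shrink to $e_0$ and are traversed in bounded time. Hence $\int dr/y_1$ stays bounded and $L\to0$, which proves the claim.

\medskip\noindent\textbf{Step 3. The kernel is close to Abel's.} From now on $m$ is close to $y_0$, and the constants $C$ do not depend on $m$. Write $Y=y_1^2$, $Z=m^2$ and $Y_0=y_0^2$. We work on one of the two halves into which $r_m$ divides $I_m$, with the variable $\zeta=|r-r_m|$.

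By \eqref{second}, \eqref{eta} and Gronwall's lemma, $|Y'|\le C\zeta$. Since $|Q'(y_1)|\le C(L+y_1)$ and $y_1'=Y'/(2y_1)$, integration gives $|Q(y_1)-Q(m)|\le C\zeta$. So \eqref{second} takes the form
\[
Y''=-A(1+\sigma),\qquad A=\frac{2Q(m)}{w(r_m)^2}\ge\frac1C,\qquad|\sigma|\le C\zeta\Big(1+\frac L{y_1}\Big).
\]
In particular $\int|\sigma|\zeta^{-1}d\zeta\le C\eta_m$. Let $v=\sqrt{Z-Y}$, which increases with $\zeta$ from $0$ to $V=\sqrt{Z-Y_0}$. Integrating twice,
\[
|Y'|=A\zeta(1+\sigma_1),\qquad v^2=\tfrac12A\zeta^2(1+\sigma_2),\qquad|\sigma_1|,|\sigma_2|\le\frac2\zeta\int_0^\zeta|\sigma|\le C\eta_m .
\]
By Fubini's theorem, $\int|\sigma_i|\zeta^{-1}d\zeta\le2\int|\sigma|\zeta^{-1}d\zeta\le C\eta_m$ for $i=1,2$. Now $d\zeta/dv=2v/|Y'|$ tends to $\sqrt{2/A}$ as $\zeta\to0$, and
\[
\frac{d}{d\zeta}\log\frac{2v}{|Y'|}=\frac1\zeta\Big(\frac{1+\sigma_1}{1+\sigma_2}-\frac{1+\sigma}{1+\sigma_1}\Big).
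\]
So $\log(d\zeta/dv)$ has total variation at most $C\eta_m$. The same bound holds for $\log\mu$, because $|a-b|\le C(1+L/y_1)$.

Consequently $\sqrt{A/2}\,\mu\,d\zeta/dv$ is an absolutely continuous function of $v\in[0,V]$. It equals $1$ at $v=0$, and its total variation is at most $C\eta_m$. Let $F$ be the average of the two functions obtained from the two halves of $I_m$. Then \eqref{ident} reads
\[
\int_0^V\delta\big(\sqrt{Z-v^2}\big)F(v)\,dv=0 .
\]
By \eqref{eta}, Lemma \ref{abel} applies to $\psi(Y)=\delta(\sqrt Y)$ on some interval $[Y_0,Z_1]$ with $Z_1>Y_0$. Thus $\delta$ vanishes on $[0,\sqrt{Z_1}]$, contrary to the choice of $y_0$. Hence $y_0=1$ and $\h$ is even. This completes the proof of Theorem \ref{main}.\qed

\section{Proof of Theorem \ref{tori}}\label{s5}

In this section $\tau>0$, and $\h$ is positive and even. Unduloids then have $s>0$. By Section \ref{suff} and Observation \ref{sub}, a rotational torus exists if and only if $Q>0$ on $[-1,1]$ and $T(\rho)=0$ for some $\rho<0$. So we assume $Q>0$ and consider a positive arc with negative label. Along it $s$ goes from $-1$ to $1$. It has exactly one zero, since $s'=2\h>0$ wherever $s=0$. We write $u=-\kappa x^2/4\in[0,1)$.

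\subsection{Non-existence of rotational $\h$-tori.} Let $p=\phi$, and assume that $y^p\h(y)$ is non-decreasing. We prove that $T>0$. After a homothety we may take $\tau=1$.

\medskip\noindent\textbf{Step 1. New variables.} Put $R=x^2$, and use the parameter $\ell$ given by $d\ell=dr/(x\nu)=w\,dt/x$. It runs over a compact interval. By \eqref{first} and \eqref{T},
\begin{equation}\label{ell}
\frac{dR}{d\ell}=2\nu R(1-u),\quad\frac{d\omega}{d\ell}=2\nu(\h-\omega),\quad\frac{d\nu}{d\ell}=-\frac{Rn}{1+R},\qquad T=\int R\omega\,d\ell .
\end{equation}
Define
\[
j=\frac1{\h+\sqrt{\h^2+\nu^2}},\qquad\lambda=\nu j,\qquad\Lambda=\lambda^2\in[0,1),\qquad\chi=j\omega .
\]
The quantities $j,\lambda,\Lambda$ depend only on $\nu$, and $2\h j=1-\Lambda$. From \eqref{n} and \eqref{rel},
\begin{equation}\label{alg}
R(\Lambda+\chi^2)=j^2(1-\nu^2),\qquad j^2n=(\chi+\Lambda)(1-\chi)-u(\Lambda+\chi^2).
\end{equation}
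The hypothesis says that $\nu^{-p-1}\lambda/(1-\Lambda)=\nu^{-p}/(2\h)$ is non-increasing. Taking the logarithmic derivative,
\begin{equation}\label{hyp}
\frac{d\lambda}{d\nu}\le(p+1)\,j\,\frac{1-\Lambda}{1+\Lambda}.
\end{equation}

\medskip\noindent\textbf{Step 2. The two branches.} By Proposition \ref{angle}, $\nu$ increases from $0$ to a maximum $m$ along an inner branch, and returns to $0$ along an outer branch. For a function $G$ on the arc, let $G_\inn(y)$ and $G_\out(y)$ be its values at the two points with $\nu=y$. Set
\begin{equation}\label{bracket}
\br{G}=\int_0^m(G_\out-G_\inn)\,dy=-\int G\,\frac{d\nu}{d\ell}\,d\ell=\int G\,\frac{Rn}{1+R}\,d\ell .
\end{equation}
This vanishes if $G$ depends only on $\nu$.

On the inner branch $n<0$, and $\omega<0$ at the neck. So \eqref{n} and continuity give $\omega<\h-\frac12\sqrt Q$ there. On the outer branch, including the bulge, $n>0$, that is, $|\omega-\h|<\frac12\sqrt Q$. Since $Q\le4(\h^2+\nu^2)$, it follows that $\chi<1$ on the closed arc and that $\chi_\inn<\chi_\out$. Clearly $R_\inn<R_\out$. We claim that also
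\begin{equation}\label{mono}
(R\chi)_\inn\le(R\chi)_\out,\qquad\Big(\frac{R\chi^3}{1-\chi}\Big)_\inn\le\Big(\frac{R\chi^3}{1-\chi}\Big)_\out .
\end{equation}
This is immediate if $\chi_\inn\ge0$, or if $\chi_\inn<0\le\chi_\out$. If $\chi_\out<0$, then $s<0$ between the two points, and there $(xs)'=2\h x-2us>0$. So $R\chi=jxs$ is negative at both points and smaller in absolute value at the outer one. The positive factor $\chi^2/(1-\chi)$ is also smaller at the outer point. This proves \eqref{mono}.

\medskip\noindent\textbf{Step 3. A formula for $T$.} Let
\[
q=\frac1{2p+1}=\sqrt5-2,\qquad f=\frac{1+\Lambda/3}{p+1},\qquad g=q+\Big(\frac12-q\Big)\Lambda^2\in\Big[q,\frac12\Big].
\]
Consider $\Psi=R\lambda(f+g\chi)$ as a function of $(R,\omega,\nu)$. It vanishes at both ends of the arc. Integrating $d\Psi/d\ell$ with \eqref{ell}, and using $2j(\h-\omega)=1-\Lambda-2\chi$, we get
\[
0=\int\frac Rj\,\Lambda\big(2(1-u)(f+g\chi)+g(1-\Lambda-2\chi)\big)\,d\ell-\br{\Psi_\nu}.
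\]
On the other hand, \eqref{alg} gives $\chi=\big(j^2n+u(\Lambda+\chi^2)\big)/(1-\chi)-\Lambda$. Hence, by \eqref{bracket},
\[
T=\int\frac Rj\,\chi\,d\ell=\br{\frac{j(1+R)}{1-\chi}}+\int\frac Rj\Big(u\,\frac{\Lambda+\chi^2}{1-\chi}-\Lambda\Big)d\ell .
\]
Adding the two identities,
\begin{equation}\label{key}
T=\br{\frac{j(1+R)}{1-\chi}}-\br{\Psi_\nu}+\int\frac Rj\big((1-u)W_0+uW_1\big)\,d\ell ,
\end{equation}
where
\[
W_0=\Lambda\big(2f+g(1-\Lambda)-1\big),\qquad W_1=\frac{(1+\Lambda)\chi^2}{1-\chi}+\Lambda(1-2g)\chi+\Lambda g(1-\Lambda).
\]

\medskip\noindent\textbf{Step 4. $W_0$ and $W_1$ are non-negative.} The equation $p^2=p+1$ is equivalent to $\frac2{p+1}+q=1$. This is where the golden ratio enters. Together with $g\ge q=p^{-3}$ it gives
\[
W_0\ge\Lambda^2\Big(\frac2{3(p+1)}-q\Big)=\Lambda^2\,\frac{2p-3}{3p^3}\ge0 .
\]
For $W_1$, note that $1-2g=(1-2q)(1-\Lambda^2)$ and $q>2/9$. If $\chi\ge0$, all three terms of $W_1$ are non-negative. If $-\frac15\le\chi<0$, then
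\[
(1-2g)|\chi|\le\tfrac25(1-2q)(1-\Lambda)\le q(1-\Lambda),
\]
so the third term absorbs the second. If $\chi<-\frac15$, then $|\chi|/(1-\chi)\ge\frac16$, while $(1-2q)\Lambda(1-\Lambda)\le\frac5{36}<\frac16$. So the first term absorbs the second.

\medskip\noindent\textbf{Step 5. Conclusion.} Write $\Psi=R(\lambda f+g\lambda^2\omega/\nu)$, and put $g_1=g+\Lambda\,dg/d\Lambda=q+3(\frac12-q)\Lambda^2$. Then
\[
\Psi_\nu=\frac{d\lambda}{d\nu}\Big(\frac{1+\Lambda}{p+1}\,R+2g_1R\chi\Big)-jg\,R\chi .
\]
By Step 2, the expression in parentheses is larger on the outer branch than on the inner one. So \eqref{hyp} yields
\[
\br{\Psi_\nu}\le\br{j(1-\Lambda)R+j\Big(2(p+1)g_1\frac{1-\Lambda}{1+\Lambda}-g\Big)R\chi}.
\]
We have $g_1\le q(1+4\Lambda^2)$, $(1+4\Lambda^2)(1-\Lambda)\le1$ and $2(p+1)q=1+q$. Thus the coefficient of $jR\chi$ is at most $1+q-g\le1$. By \eqref{mono},
\[
\br{\Psi_\nu}\le\br{jR(1-\Lambda+\chi)}.
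\]
Insert this in \eqref{key}, and use Step 4 and the identity
\[
\frac1{1-\chi}-(1-\Lambda+\chi)=(\Lambda+\chi^2)+\frac{\chi^3}{1-\chi}.
\]
We obtain
\[
T\ge\br{\frac j{1-\chi}}+\br{jR(\Lambda+\chi^2)}+\br{\frac{jR\chi^3}{1-\chi}}.
\]
The first term is positive because $\chi_\inn<\chi_\out<1$. The second vanishes by \eqref{alg}. The third is non-negative by \eqref{mono}. Hence $T>0$, and Item 1 is proved.\qed

\subsection{Existence of rotational $\h$-tori.} Let $k=1/(2\h)$ and $K(y)=\int_0^yk$. From $1=k(s'+as)$ and $ss'=-\nu\nu'w^2-\nu^2ww'$ we get
\[
\frac s\nu=-w^2k\,\nu'-k\nu\,ww'+\frac{kas^2}\nu .
\]
Since $K(\nu)$ vanishes at both ends of the arc, an integration by parts gives
\begin{equation}\label{T2}
T=\int_{r_-}^{r_+}\Big((2K-\nu k)\,ww'+\frac{kas^2}{\nu}\Big)dr .
\end{equation}

Fix $p>p_*$ and take $\h=c\,(y^2+\epsilon^2)^{-p/2}$. Then $k=k_\epsilon/c$ and $K=K_\epsilon/c$, where $k_\epsilon=\frac12(y^2+\epsilon^2)^{p/2}$ and $K_\epsilon$ is its primitive vanishing at $0$. For large $c$ we have $Q>0$.

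For $\bar r>0$ consider the positive arc with $s(\bar r)=0$. Its label is negative, because the other arcs have $s>0$. Its value of $T$ depends continuously on $\bar r$, by transversality at necks and bulges.

Let $c\to\infty$ with $\epsilon$ and $\bar r$ fixed. By \eqref{sys}, the arc can be parametrized by $\theta\in[-\pi/2,\pi/2]$, with
\[
r=\bar r+O(1/c),\qquad \frac{dr}{d\theta}=\frac{k_\epsilon(\nu)\cos\theta}{c}\big(1+O(1/c)\big)
\]
uniformly in $\theta$. Hence \eqref{T2} gives
\[
c^2\,T\longrightarrow M_\epsilon(\bar r)=\int_{-\pi/2}^{\pi/2}\Big((2K_\epsilon-\nu k_\epsilon)\,ww'\cos\theta+aw\,k_\epsilon\sin^2\theta\Big)k_\epsilon\,d\theta .
\]
Here $a,w,w'$ are evaluated at $\bar r$, and $k_\epsilon,K_\epsilon$ at $\nu=\cos\theta/w$.

As $\epsilon\to0$, $k_\epsilon\to\nu^p/2$ and $2K_\epsilon-\nu k_\epsilon\to-\frac{p-1}{2(p+1)}\nu^{p+1}$ uniformly. On $[-\pi/2,\pi/2]$ one has $\int\cos^{2p+2}\theta=(2p+1)\int\cos^{2p}\theta\sin^2\theta$. Since also $\frac{(p-1)(2p+1)}{p+1}=\frac{2p^2}{p+1}-1$, we find
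\begin{equation}\label{M}
\lim_{\epsilon\to0}M_\epsilon(\bar r)=C_p\,\frac{w'}{w^{2p}}\Big(1+\frac{aw}{w'}-\frac{2p^2}{p+1}\Big),\qquad C_p>0 .
\end{equation}
Note that $w'>0$, and
\[
1+\frac{aw}{w'}=1+\frac{(1+u)(1+\tau^2x^2)}{\tau^2x^2(1-u)}=\frac1{\tau^2x^2}+\frac{2(1+\beta)}{1-u},\qquad u=\beta\tau^2x^2 .
\]
This function tends to $\infty$ as $\bar r\to0$. Its infimum is $2$ if $\beta=0$, and in general it is $\big(\sqrt\beta+\sqrt{2(1+\beta)}\big)^2$. By \eqref{pstar}, this infimum equals $2p_*^2/(p_*+1)$, which is less than $2p^2/(p+1)$.

So the limit \eqref{M} is positive at one radius and negative at another. The same is true of $M_\epsilon$ for small $\epsilon$, and then of $T$ for large $c$. By continuity, $T=0$ for some arc with negative label, and the corresponding nodoid is a torus.

Along this arc $s$ changes sign exactly once. So $z$ first decreases and then increases back to its initial value $z_0$, and the interior of the arc is a graph strictly below the height $z_0$. The other half of the profile curve is its mirror image, which lies strictly above that height. The torus is therefore embedded, and Theorem \ref{tori} is proved.\qed

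\begin{thebibliography}{Bue3}

\bibitem[Bue1]{Bue1} A. Bueno, Delaunay surfaces of prescribed mean curvature in $\nil$ and $\SL$, arXiv:2003.13018.

\bibitem[Bue2]{Bue2} A. Bueno, A Delaunay-type classification result for prescribed mean curvature surfaces in $\mathbb{M}^2(\kappa)\times\R$, arXiv:1807.10040.

\bibitem[Bue3]{Bue3} A. Bueno, Invariant $\lambda$-translators in the Heisenberg group, arXiv:2606.31641.

\bibitem[BGM]{BGM} A. Bueno, J.A. G\'alvez, P. Mira, Rotational hypersurfaces of prescribed mean curvature, \emph{J. Differential Equations} \textbf{268} (2020), 2394--2413.

\bibitem[Dan]{Dan} B. Daniel, Isometric immersions into 3-dimensional homogeneous manifolds, \emph{Comment. Math. Helv.} \textbf{82} (2007), 87--131.

\bibitem[GaMi]{GaMi} J.A. G\'alvez, P. Mira, Rotational symmetry of Weingarten spheres in homogeneous three-manifolds, \emph{J. Reine Angew. Math.} \textbf{773} (2021), 21--66.

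\bibitem[Gor]{Gor} C. Gorodski, Delaunay-type surfaces in the $2\times2$ real unimodular group, \emph{Ann. Mat. Pura Appl.} \textbf{180} (2001), 211--221.

\bibitem[HaRi]{HaRi} G.H. Hardy, M. Riesz, \emph{The general theory of Dirichlet's series}, Cambridge Tracts in Mathematics and Mathematical Physics \textbf{18}, Cambridge University Press, 1915.

\bibitem[HsHs]{HsHs} W.T. Hsiang, W.Y. Hsiang, On the uniqueness of isoperimetric solutions and imbedded soap bubbles in non-compact symmetric spaces, \emph{Invent. Math.} \textbf{98} (1989), 39--58.

\bibitem[PeRi]{PeRi} R.H.L. Pedrosa, M. Ritor\'e, Isoperimetric domains in the Riemannian product of a circle with a simply connected space form and applications to free boundary problems, \emph{Indiana Univ. Math. J.} \textbf{48} (1999), 1357--1394.

\bibitem[Tom]{Tom} P. Tomter, Constant mean curvature surfaces in the Heisenberg group, \emph{Proc. Sympos. Pure Math.} \textbf{54} (1993), 485--495.

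\bibitem[Tor]{Tor} F. Torralbo, Rotationally invariant constant mean curvature surfaces in homogeneous 3-manifolds, \emph{Differential Geom. Appl.} \textbf{28} (2010), 593--607.

\end{thebibliography}

\end{document}
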